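\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lap}{\operatorname{Lap}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fe}{f_{\mathrm{edges}}}
\newcommand{\ii}{\mathrm{i}}

\title{Optimal Edge Counting with Local Node Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the edges of a graph can be counted under local node differential privacy (LNDP). In this model, every node sees only its own neighborhood, and the messages of all nodes together must hide the edges of any single node. Raskhodnikova, Smith, Wagaman, and Zavyalov (FOCS '26) achieved additive error $O_\delta((D\sqrt n+n)/\eps)$ on $n$-node graphs of maximum degree $D$, proved a lower bound of $\Omega(n/\eps)$, and asked whether the $D\sqrt n$ term is necessary. We show that it is. For $\delta\le 1/(100n)$, noninteractive protocols need error $\Omega(D\sqrt n/\eps)$, unless this exceeds the trivial error $nD$. For pure privacy, the optimal noninteractive error is $\Theta(n\sqrt D/\eps)$, which separates pure from approximate LNDP by a factor polynomial in $n$.

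For small constant $\eps$ and polynomially small $\delta$, we also show that no number of rounds of interaction improves on $(D\sqrt n+n)/\eps$ by more than a factor of $O(\log^2 n)$. Our lower bounds extend to counting any fixed subgraph with at least one edge. The hard instances resemble the submatrix queries that Raskhodnikova and Steiner used to prove lower bounds for fully dynamic graph algorithms.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many networks are not stored in one place. Participants in a contact network or a decentralized social network know their own connections, and an analyst who wants a statistic of the whole network has to ask them. Differential privacy~\cite{DMNS06} limits what the answers reveal. For graphs, it has two main forms. \emph{Edge privacy}~\cite{NRS07} protects one connection, and \emph{node privacy}~\cite{BBDS13,KNRS13,CZ13} protects all connections of one participant. In the \emph{local model}~\cite{KLNRS11}, there is no trusted curator, so the guarantee must hold for the messages themselves.

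Raskhodnikova, Smith, Wagaman, and Zavyalov~\cite{RSWZ26a} combined the last two requirements into \emph{local node differential privacy} (LNDP). Each node sends randomized messages that depend on its neighborhood. The joint distribution of all messages must stay nearly the same when the edges at one node are changed arbitrarily. Closeness is measured by parameters $\eps$ and $\delta$; privacy is \emph{pure} if $\delta=0$ and \emph{approximate} otherwise. A protocol is \emph{noninteractive} if all nodes speak once and simultaneously.

Our subject is the most basic statistic in this model, the number of edges. Privacy is required on all $n$-node graphs, and accuracy on \emph{$D$-bounded} graphs, that is, graphs of maximum degree at most $D$. A trusted curator can achieve additive error $O(D/\eps)$. Under LNDP, \cite{RSWZ26a} gave a noninteractive protocol with error $O((D\sqrt n+n)\sqrt{\log(1/\delta)}/\eps)$, and a lower bound of $\Omega(n/\eps)$ for $D\ge1/\eps$ and a constant number of rounds. Their first open question is whether the $D\sqrt n$ term is inherent. For unrestricted graphs, the gap is between $n$ and $n^{3/2}$.

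The same authors later showed that, for constant $\eps$, counting copies of a $k$-node graph $H$ noninteractively has optimal error $\Theta(n^{k-1/2})$, provided that $H$ has a node of degree at least two~\cite{RSWZ26b}. This condition excludes the edge count.

A bound of $D\sqrt n/\eps$ is what one expects for a locally private sum of $n$ numbers from $[0,D]$. But degrees are not unrelated numbers. Every edge is visible from both ends, and protocols can exploit this. For example, the size of a large clique among isolated nodes can be estimated under LNDP essentially as well as by a trusted curator~\cite{RSWZ26a}. A lower bound has to rule out every such use of the overlap.

\subsection{Our results}\label{sec:results}

Table~\ref{table:results} lists our bounds next to the earlier ones.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
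 & Upper bounds & Lower bounds & Earlier lower bounds\\
\hline\hline
Edges, noninteractive, & $O\big((D\sqrt n+n\sqrt{\log(1/\delta)})/\eps\big)$ & $\Omega(D\sqrt n/\eps)$ & $\Omega(n/\eps)$\\
$\delta>0$ & Theorem~\ref{thm:upper} & Theorem~\ref{thm:nonint} & \cite{RSWZ26a}\\
\hline
Edges, noninteractive, & $O(n\sqrt D/\eps)$ & $\Omega(n\sqrt D/\eps)$ & $\Omega(n/\eps)$\\
$\delta=0$ & Theorem~\ref{thm:upper} & Theorem~\ref{thm:nonint} & \cite{RSWZ26a}\\
\hline
Edges, & as in the first row & $\Omega\big(D\sqrt n/(\eps\log^2n)+n/\eps\big)$ & $\Omega(n/\eps)$, $O(1)$ rounds\\
any number of rounds & & Theorem~\ref{thm:int} & \cite{RSWZ26a}\\
\hline\hline
Copies of $H$, & $O(n^{k-1/2}/\eps^{\mathrm{vc}(H)})$ & $\Omega(n^{k-1/2}/\eps)$ & $\Omega(n^{k-1/2})$ if $H$ has\\
noninteractive & \cite{RSWZ26b} & Theorem~\ref{thm:nonint} & a degree $\ge2$ \cite{RSWZ26b}\\
\hline
Copies of $H$, & as in the row above & $\Omega\big(n^{k-1/2}/(\eps\log^2n)\big)$ & ---\\
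any number of rounds & & Theorem~\ref{thm:int} & \\
\hline
\end{tabular}
\caption{Additive error under $(\eps,\delta)$-LNDP, shown for $\max(\eps^{-2},2\log n)\le D\le n$. Edges are counted in $D$-bounded graphs and copies of $H$ in arbitrary graphs. The fixed graph $H$ has $k$ nodes, at least one edge, and vertex cover number $\mathrm{vc}(H)$. Our noninteractive lower bounds assume $\eps\le1$ and $\delta\le1/(100n)$. The interactive ones assume that $\eps$ is at most a small constant and $\delta\le n^{-5}$.}
\label{table:results}
\end{table}

\paragraph{Approximate privacy.}
We answer the question of~\cite{RSWZ26a}: noninteractive edge counting requires error $\Omega(\min(nD,D\sqrt n/\eps))$. For $D\ge\sqrt{n\log(1/\delta)}$, this is tight up to a constant factor. Together with their bound for sparse graphs, it shows that both terms in their upper bound are necessary. On unrestricted graphs, the optimal error is $\Theta(\min(n^2,n^{3/2}/\eps))$.

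\paragraph{Pure privacy.}
For $\delta=0$ and all $D\ge2\log n$, the optimal noninteractive error is $\Theta(\min(nD,n\sqrt D/\eps))$. The separation between pure and approximate LNDP given in~\cite{RSWZ26a} is by a factor of about $1/\eps$. Ours is polynomial in $n$. For $D=\sqrt n$ and constant $\eps$, pure protocols need error $\Omega(n^{5/4})$, whereas error $O(n\sqrt{\log n})$ is achievable with any inverse polynomial $\delta$.

\paragraph{Interaction.}
For protocols with arbitrarily many rounds, we prove the $D\sqrt n/\eps$ bound up to a factor of $O(\log^2n)$, and the $n/\eps$ bound with no loss. A node may speak any number of times, and privacy is assumed only for the transcript as a whole.

\paragraph{Other subgraphs.}
The same proofs apply to every fixed $H$ with at least one edge. Compared with the lower bound of~\cite{RSWZ26b}, they remove the degree condition, gain a factor of $1/\eps$ (which is optimal for stars), and cover interaction. That bound, on the other hand, tolerates constant $\delta$, and ours do not.

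\subsection{Our Techniques}\label{sec:techniques}

\paragraph{Fractional submatrix queries.}
Our hard instances resemble those in the lower bound of Raskhodnikova and Steiner~\cite{RS24} for fully dynamic triangle counting. They store a random matrix $Y$ in the edges of a graph and access it only through outer products, so that the graph statistic becomes a \emph{submatrix query} $a^TYb$. These queries were introduced by Eden, Liu, Raskhodnikova, and Smith~\cite{ELRS23}. Their advantage is that one number per node controls a quadratic number of matrix entries. In~\cite{RS24}, this makes a query cheap in terms of updates. For us, it means that each coordinate of the query belongs to one node and is protected by node privacy.

We make the query the secret, and let the input be the part of a random graph that the query selects. With a Boolean query this would fail, because a selected node could read the number of selected nodes off its own degree. So we use fractional entries: the pair $uv$ is an edge with probability $p\,a_0a_ua_v$, where $a_0$ is a global scale. Now node $u$ cannot tell an increase in $a_0$ from an increase in its own weight $a_u$. What we share with~\cite{RS24,ELRS23} is this outer-product construction. Their analysis reconstructs $Y$ from many queries. We have only one query and need a different analysis.

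\paragraph{Charging the scale to individual nodes.}
An accurate protocol must react strongly to a small change in $a_0$. We would like to attribute the reaction of node $u$ to a change in $a_u$, which is hidden. The obstacle is that $a_u$ also affects what all other nodes see. Lemma~\ref{lem:decomposition} gives the exact cost of this attribution. It is a sum over edges, and the term for an edge consists of products of two centered likelihood ratios, one from each endpoint. In a noninteractive protocol these terms are orthogonal, and node privacy bounds their total variance.

\paragraph{Handling interaction.}
Interaction destroys the orthogonality, since a node can choose its message to line up with earlier ones. Here we use a second consequence of node privacy. Suppose the edges at $u$ are perturbed independently at rate $z$. The likelihood of the messages of all \emph{other} nodes is then very close to a polynomial in $z$ of degree $O(\log n)$. Hence its derivative is essentially a combination of its values, with coefficients of total size $O(\log^2n)$. For each value, we exchange the roles of the perturbed and the original graph, so that only $u$ sees a perturbation. What remains is a sum of martingales, one per node, no two of which move at the same time.

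\subsection{Additional Related Work}\label{sec:related}

The $\Omega(\sqrt n)$ bound for locally private summation is due to Beimel, Nissim, and Omri~\cite{BNO08} for few rounds, and to Chan, Shi, and Song~\cite{CSS12} in general. Information-theoretic methods for the local model, including fully interactive protocols, appear in~\cite{DJW13,DR19,JMNR19}. They treat parties whose inputs do not overlap. Our use of integration by parts against a smooth prior follows the van Trees inequality~\cite{GL95}, which Barnes, Chen, and \"Ozg\"ur~\cite{BCO20} applied to local privacy. Random graphs with rank-one edge probabilities are those of Chung and Lu~\cite{CL02}.

Two steps in our proofs (in Lemmas~\ref{lem:pure} and~\ref{lem:sparse}) use the \emph{splicing} idea of~\cite{RSWZ26a}. It compares a random graph with a union of stars in which most nodes have the same distribution of views. Replacing approximately private randomizers by ones with bounded likelihood ratios is also a known step~\cite{BNS19,CSUZZ19}. We need a version that keeps track of the effect of single edges.

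The subgraph lower bound of~\cite{RSWZ26b} adapts the mix-and-match reconstruction attack of~\cite{ELRS23}. It places the secret and the query on two edges of $H$ with a common endpoint, which is the source of its degree condition. For local \emph{edge} privacy, the effect of interaction on subgraph counting is studied by Chen and Peng~\cite{CP26}.

\subsection{Discussion and Open Questions}

We do not know whether the $\log^2n$ loss for interactive protocols can be avoided, or whether the factor $\sqrt{\log(1/\delta)}$ in the $n/\eps$ term is needed. Our stronger bound for pure privacy is proved only without interaction, so an interactive pure protocol might beat $n\sqrt D/\eps$ when $D$ is much smaller than $n$. We have not optimized the range of $\delta$ in the interactive bound.

\subsection{Organization of Technical Sections}

Section~\ref{sec:prelims} defines the model. Section~\ref{sec:framework} introduces the hard distribution and reduces lower bounds to estimates of one quantity, the \emph{response} of a protocol. Sections~\ref{sec:nonint} and~\ref{sec:int} bound the response of noninteractive and interactive protocols, respectively. Section~\ref{sec:upper} contains the matching algorithms.

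\section{Preliminaries}\label{sec:prelims}

Graphs are simple and undirected, with node set $[n]=\{1,\dots,n\}$. We identify a graph with its edge set and write $N_u(G)$, or just $N_u$, for the neighborhood of $u$. The base of $\log$ is 2. Throughout, $n$ is sufficiently large, and $D\le n$ is a positive integer. The function $\fe$ counts edges, and $f_H$ counts (not necessarily induced) copies of a graph $H$. Constants in bounds for $f_H$ may depend on $H$. All other constants are absolute.

\begin{definition}[Node neighbors and indistinguishability]
Two graphs are \emph{node neighbors} if all pairs on which they differ contain one common node. Distributions $P$ and $P'$ are \emph{$(\eps,\delta)$-indistinguishable} if $P(A)\le e^\eps P'(A)+\delta$ and $P'(A)\le e^\eps P(A)+\delta$ for every event $A$.
\end{definition}

For $S\subseteq[n]$, let $G_S$ consist of all pairs that meet $S$. It can be reached from the empty graph in $|S|$ steps between node neighbors. Every node outside $S$ has neighborhood $S$ in $G_S$.

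\subsection{Local Protocols}

\begin{definition}[Noninteractive LNDP~\cite{RSWZ26a}]
A \emph{noninteractive protocol} draws public randomness $\omega$. Each node $u$ then releases a report computed from $\omega$, $N_u$, and its own independent coins. The protocol is \emph{$(\eps,\delta)$-LNDP} if, for every $\omega$, the distributions of the vector of reports on any two node neighbors are $(\eps,\delta)$-indistinguishable.
\end{definition}

\begin{definition}[Interactive LNDP]
An \emph{interactive protocol} draws public randomness $\omega$ and runs for an arbitrary finite number $T$ of steps. In each step, one node broadcasts a bit. The speaker is determined by $\omega$ and the earlier bits. The bit may depend on these, on the speaker's neighborhood, and on the speaker's private coins, which may be reused across steps. The protocol is \emph{$(\eps,\delta)$-LNDP} if the joint distributions of $\omega$ and all the bits on any two node neighbors are $(\eps,\delta)$-indistinguishable.
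\end{definition}

Rounds in which several nodes send longer strings are simulated one bit at a time. In both models, the \emph{transcript} $\pi$ consists of $\omega$ and all messages, and the output $\hat f$ is a possibly randomized function of $\pi$. A protocol is \emph{$(\alpha,\beta)$-accurate} for $f$ on a class of graphs if $\Pr[|\hat f-f(G)|>\alpha]\le\beta$ for each $G$ in the class.

\subsection{Likelihood Ratios}

Let $F_G(\pi)$ be the density of the transcript on input $G$, with respect to a measure that does not depend on $G$. We write $\|\cdot\|_1$ for the $L_1$ norm under this measure. A protocol is \emph{positive} if
\[
F_G(\pi)=\prod_{u\in[n]}L_u(\pi,N_u(G))
\]
for strictly positive functions $L_u$. A factorization of this form always exists, because the nodes have independent coins: $L_u(\pi,S)$ is the likelihood of the messages of $u$ when its neighborhood is $S$. We always use this factorization, and we will arrange positivity by modifying the protocol slightly.

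For a positive protocol and a graph $G$, define
\begin{equation}\label{eq:ratios}
X_u(S)=\frac{L_u(\pi,S)}{L_u(\pi,N_u(G))},\qquad
\xi_u=1-X_u(\emptyset),\qquad
\eta_{u,v}=1-X_u(N_u\setminus\{v\})\quad\text{for }v\in N_u.
\end{equation}
Thus $\xi_u$ measures how the messages of $u$ depend on its whole neighborhood, and $\eta_{u,v}$ measures how they depend on the edge $uv$. From now on, we omit the argument $\pi$.

\section{A Lower Bound Framework via Fractional Submatrix Queries}\label{sec:framework}

This section defines the hard distribution and the response of a protocol. Theorem~\ref{thm:framework} turns a bound on the response into a bound on the error, and Lemma~\ref{lem:decomposition} splits the response into two parts that we estimate later.

\begin{definition}[Fractional submatrix graph]\label{def:graph}
Let $p\in(0,1/2]$. Draw weights $a=(a_0,a_1,\dots,a_n)$ independently from the density $\varphi(x)=3(1-x)^2$ on $[0,1]$. For each pair $uv$, draw an independent uniform $Y_{uv}\in[0,1]$. The \emph{fractional submatrix graph with density $p$} is
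\[
G=\{uv: Y_{uv}\le P_{uv}\},\qquad\text{where }P_{uv}=p\,a_0a_ua_v.
\]
\end{definition}

If $a_1,\dots,a_n$ were Boolean, then $2\fe(G)$ would be the answer to the submatrix query given by this vector (on both sides) on the adjacency matrix of the random graph $\{uv:Y_{uv}\le pa_0\}$.

For $j\in\{0,\dots,n\}$, let $\Gamma_j=a_j\,\partial/\partial a_j$. We write $\E_{a,G}$ for the expectation over the weights and the graph with the transcript held fixed. A plain $\E$ also averages over the transcript of a run on $G$. For any function $Z$ of $(a,G,\pi)$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
\big\|\E_{a,G}[ZF_G]\big\|_1\le\E|Z|.
\end{equation}

\begin{definition}[Response]
A \emph{phase} is a real polynomial $\theta(a)$ such that $|\Gamma_u\theta|\le1$ on $[0,1]^{n+1}$ for all $u\in[n]$. There is no condition on $\Gamma_0\theta$. A protocol has \emph{response at most $B$ at density $p$} if every phase satisfies
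\[
\big\|\E_{a,G}\big[(\Gamma_0\theta)\,e^{\ii\theta}F_G\big]\big\|_1\le B.
\]
\end{definition}

\subsection{From Response to Error}

\begin{theorem}[Lower bounds from small response]\label{thm:framework}
Consider a protocol with response at most $B$ at density $p$.
\begin{enumerate}
\item Let $D\ge2\log n$, $p=D/(8n)$, and $B=o(\sqrt{nD})$. If the protocol is $(\alpha,0.39)$-accurate for $\fe$ on $D$-bounded graphs, then $\alpha=\Omega(nD/B)$.
\item Let $H$ have $k$ nodes and at least one edge, $p=1/2$, and $B=o(n)$. If the protocol is $(\alpha,0.39)$-accurate for $f_H$ on all graphs, then $\alpha=\Omega(n^k/B)$.
\end{enumerate}
\end{theorem}

\begin{lemma}[Accuracy forces a large response]\label{lem:accuracy}
Let $f$ be a real-valued graph function, and suppose $\mu(a)=\E[f(G)\mid a]$ satisfies $\Gamma_0\mu\ge0$. Let $\Delta>0$ be such that, for all $a$ and all $u\in[n]$,
\[
|\Gamma_u\mu|\le\Delta,\qquad \Var(f(G)\mid a)\le(\Delta/100)^2,\qquad \Pr\big[|\hat f-f(G)|\le\Delta/10\mid a\big]\ge0.6.
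\]
If the protocol has response at most $B$, then $\Delta\ge\E[\Gamma_0\mu]/(10B)$.
\end{lemma}
\begin{proof}
The polynomial $\theta=\mu/\Delta$ is a phase. Fix $a$. By Chebyshev's inequality, $|\hat f-\mu|\le\Delta/5$ with probability at least $0.59$. Therefore
\[
\E\big[\cos((\mu-\hat f)/\Delta)\mid a\big]\ge0.59\cos(1/5)-0.41\ge0.1.
\]
The function $\pi\mapsto\E[e^{-\ii\hat f/\Delta}\mid\pi]$ has modulus at most 1. Integrating it against $\E_{a,G}[(\Gamma_0\theta)e^{\ii\theta}F_G]$ and taking real parts gives
\[
B\ge\E\Big[\frac{\Gamma_0\mu}{\Delta}\cos\frac{\mu-\hat f}{\Delta}\Big]\ge\frac{\E[\Gamma_0\mu]}{10\Delta}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:framework}]
\emph{Edges.} Given any $a$, a node has degree at least $D$ with probability at most $\binom nDp^D\le(e/8)^D\le n^{-2}$. So $G$ is $D$-bounded except with probability $1/n$, and $|\hat f-\fe(G)|\le\alpha$ with probability at least $0.6$. We have $\mu=pa_0\sum_{u<v}a_ua_v$, and hence $\Gamma_0\mu=\mu$ and $0\le\Gamma_u\mu\le D$. The conditional variance is at most $nD$. Each weight has mean $1/4$, so $\E\mu=\Theta(nD)$. Lemma~\ref{lem:accuracy} with $\Delta=\max(10\alpha,100\sqrt{nD})$ gives $\Delta=\Omega(nD/B)$. Since $B=o(\sqrt{nD})$, the maximum is attained by $10\alpha$.

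\emph{Copies of $H$.} Now $\mu$ is a sum of $\Theta(n^k)$ monomials, one for each possible copy, and each has expectation $\Omega(1)$. Thus $\Gamma_0\mu=|E(H)|\,\mu$ has expectation $\Omega(n^k)$. Only $O(n^{k-1})$ monomials involve $a_u$, so $|\Gamma_u\mu|=O(n^{k-1})$. One edge changes $f_H$ by $O(n^{k-2})$, so the Efron--Stein inequality bounds the conditional variance by $O(n^{2k-2})$. Apply Lemma~\ref{lem:accuracy} with $\Delta=\max(10\alpha,Cn^{k-1})$ for a large enough constant $C$, and use $B=o(n)$.
\end{proof}

\subsection{Charging the Scale to Individual Nodes}

Let $s(x)=(x\varphi(x))'/\varphi(x)=(1-3x)/(1-x)$. Since $x\varphi(x)$ vanishes at 0 and 1, every smooth function $h$ of the weights satisfies
\begin{equation}\label{eq:parts}
\E[\Gamma_jh]=-\E[s(a_j)h],\qquad\text{and}\qquad \E[s(a_j)^2]=\int_0^13(1-3x)^2\,dx=3.
\end{equation}

\begin{lemma}[Decomposition of the response]\label{lem:decomposition}
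For a positive protocol and a phase $\theta$, let $b_u=s(a_u)+\ii\Gamma_u\theta$ and
\[
R=\sum_{uv\in G}R_{uv},\qquad\text{where }R_{uv}=\xi_u\eta_{v,u}+\xi_v\eta_{u,v}-\eta_{u,v}\eta_{v,u}.
\]
Then $|b_u|^2\le s(a_u)^2+1$, and
\[
\big\|\E_{a,G}[(\Gamma_0\theta)e^{\ii\theta}F_G]\big\|_1\le\sqrt3+\E\Big|\sum_{u\in[n]}b_u\xi_u\Big|+\big\|\E_{a,G}[e^{\ii\theta}RF_G]\big\|_1.
\]
\end{lemma}
\begin{proof}
The bound on $|b_u|$ follows from the definition of a phase. Fix the transcript, and write $\E_G$ for the expectation over $G$ given $a$. For a graph function $h$ and an edge $e\in G$, let $\nabla_eh=h(G)-h(G\setminus\{e\})$. Since $\E_G[h]$ is multilinear in the edge probabilities, we have the Margulis--Russo formulas
\begin{equation}\label{eq:russo}
\Gamma_0\E_G[h]=\E_G\sum_{e\in G}\nabla_eh,\qquad \Gamma_u\E_G[h]=\E_G\sum_{v\in N_u}\nabla_{uv}h.
\end{equation}

Deleting the edge $uv$ multiplies $L_u(N_u)$ by $1-\eta_{u,v}$ and $L_v(N_v)$ by $1-\eta_{v,u}$. It leaves the other factors unchanged. Also, $\xi_uF_G=(L_u(N_u)-L_u(\emptyset))\prod_{w\ne u}L_w(N_w)$. Therefore
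\begin{align*}
\nabla_{uv}F_G&=(\eta_{u,v}+\eta_{v,u}-\eta_{u,v}\eta_{v,u})F_G,\\
\nabla_{uv}(\xi_uF_G)&=\big(\xi_u-(\xi_u-\eta_{u,v})(1-\eta_{v,u})\big)F_G=(\eta_{u,v}+\xi_u\eta_{v,u}-\eta_{u,v}\eta_{v,u})F_G.
\end{align*}
It follows that $\nabla_{uv}F_G=\nabla_{uv}(\xi_uF_G)+\nabla_{uv}(\xi_vF_G)-R_{uv}F_G$. Summing over the edges and using~\eqref{eq:russo}, we obtain
\[
\Gamma_0\E_G[F_G]=\sum_{u\in[n]}\Gamma_u\E_G[\xi_uF_G]-\E_G[RF_G].
\]
Multiply by $e^{\ii\theta}$, average over $a$, and apply~\eqref{eq:parts} to each derivative. This yields
\[
\E_{a,G}\big[(s(a_0)+\ii\Gamma_0\theta)e^{\ii\theta}F_G\big]=\E_{a,G}\Big[e^{\ii\theta}\sum_ub_u\xi_uF_G\Big]+\E_{a,G}\big[e^{\ii\theta}RF_G\big].
\]
The lemma follows from~\eqref{eq:triangle} and $\E|s(a_0)|\le\sqrt3$.
\end{proof}

\section{Lower Bounds for Noninteractive Protocols}\label{sec:nonint}

The first item of the next theorem answers the question of~\cite{RSWZ26a}.

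\begin{theorem}[Noninteractive lower bounds]\label{thm:nonint}
Let $\eps\in(0,1]$, $\delta\in[0,1/(100n)]$, and $D\ge2\log n$. Consider a noninteractive $(\eps,\delta)$-LNDP protocol.
\begin{enumerate}
\item If it is $(\alpha,1/3)$-accurate for $\fe$ on $D$-bounded graphs, then $\alpha=\Omega(\min(nD,D\sqrt n/\eps))$.
\item If, in addition, $\delta=0$, then $\alpha=\Omega(\min(nD,n\sqrt D/\eps))$.
\item If it is $(\alpha,1/3)$-accurate for $f_H$ on all graphs, where $H$ has $k$ nodes and at least one edge, then $\alpha=\Omega(\min(n^k,n^{k-1/2}/\eps))$.
\end{enumerate}
\end{theorem}

We first express the response through second moments of the likelihood ratios. Then we bound these moments, separately for approximate and pure privacy.

\begin{lemma}[Response of a noninteractive protocol]\label{lem:moments}
For a positive noninteractive protocol, let $x_u=\E[\xi_u^2\mid G,\omega]$ and $y_{u,v}=\E[\eta_{u,v}^2\mid G,\omega]$. The response is at most
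\[
\sqrt3+\Big(\E\sum_u(s(a_u)^2+1)x_u\Big)^{1/2}+\Big(3\,\E\sum_u\sum_{v\in N_u}(x_u+y_{u,v})\,y_{v,u}\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
Condition on $a$, $G$, and $\omega$. The reports are then independent, and $\xi_u$ and $\eta_{u,v}$ are mean-zero functions of the report of $u$. So $\sum_ub_u\xi_u$ has second absolute moment $\sum_u|b_u|^2x_u$.

The term $R_{uv}$ depends only on the reports of $u$ and $v$, and averaging over either of them gives zero. Of two distinct edges, the first has an endpoint that is not in the second. Hence the terms $R_{uv}$ are pairwise orthogonal. The second moment of $R_{uv}$ is at most $3(x_uy_{v,u}+x_vy_{u,v}+y_{u,v}y_{v,u})$. Now apply Lemma~\ref{lem:decomposition}, inequality~\eqref{eq:triangle}, and the Cauchy--Schwarz inequality.
\end{proof}

For the next two lemmas, fix $\omega$; all estimates are uniform in it. Let $\ell_{u,S}$ be the density of the report of $u$ when its neighborhood is $S$. Any two neighborhoods of $u$ occur in a pair of node neighbors. So any two of the distributions $\ell_{u,S}$ are $(\eps,\delta)$-indistinguishable.

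\begin{lemma}[Response under approximate privacy]\label{lem:approx}
Let $\eps\le1$ and $\delta\le1/(100n)$. For every noninteractive $(\eps,\delta)$-LNDP protocol, there is a positive noninteractive protocol with response $O(1+\eps\sqrt n)$ at every density. On every graph, the transcripts of the two protocols are within total variation distance $0.04$.
\end{lemma}
\begin{proof}
We may assume that $\delta=1/(100n)$.

\emph{Construction.} Obtain $\hat\ell_{u,S}$ by clipping $\ell_{u,S}$ pointwise to the interval $[e^{-\eps}\ell_{u,\emptyset},e^\eps\ell_{u,\emptyset}]$. By indistinguishability, clipping removes mass at most $\delta$ and adds mass at most $\delta$. The new report has density $(1-2\delta)\hat\ell_{u,S}$, and equals a new symbol $\bot$ with the remaining probability, which lies in $[\delta,3\delta]$. Each report changes by at most $4\delta$ in total variation distance, so the transcript changes by at most $0.04$. The support of a new report does not depend on $S$, so the new protocol is positive.

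\emph{Analysis.} Let $S$ and $S'$ be two neighborhoods of a node $v$, and let $\chi$ be the $\chi^2$-divergence between the corresponding new reports. The symbol $\bot$ contributes at most $(2\delta)^2/\delta=4\delta$ to $\chi$. Elsewhere, the ratio of the two densities lies in $[e^{-2\eps},e^{2\eps}]$. Thus $\chi=O(\eps^2+\delta)$. The quantities in Lemma~\ref{lem:moments} are divergences of this kind, so
\begin{equation}\label{eq:single}
x_u,\ y_{u,v}=O(\eps^2+1/n).
\end{equation}
Clipping two numbers to the same interval does not increase the distance between their square roots. So we also have
\[
\chi\le(1+e)^2\int\Big(\sqrt{\ell_{v,S}}-\sqrt{\ell_{v,S'}}\Big)^2+4\delta\le28\Big(1-\int\sqrt{\ell_{v,S}\,\ell_{v,S'}}\Big)+4\delta.
\]
Fix $G$ and $u$, and compare the original protocol on $G$ and on $G$ with $u$ isolated. Let $\beta_v\le1$ be the affinity $\int\sqrt{\ell\,\ell'}$ of the two densities $\ell,\ell'$ of the report of $v$. Affinity is multiplicative over independent coordinates, and it is at least one minus the total variation distance. By privacy, $\prod_v\beta_v\ge e^{-\eps}(1-\delta)\ge1/3$. Hence $\sum_v(1-\beta_v)\le\ln3$, and
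\begin{equation}\label{eq:others}
\sum_{v\in N_u}y_{v,u}\le28\ln3+4n\delta=O(1).
\end{equation}
By~\eqref{eq:parts}, \eqref{eq:single}, and~\eqref{eq:others}, both expectations in Lemma~\ref{lem:moments} are $O(\eps^2n+1)$.
\end{proof}

\begin{lemma}[Response under pure privacy]\label{lem:pure}
For $\eps\le1$, every noninteractive $(\eps,0)$-LNDP protocol has response $O(1+\eps\sqrt{pn})$ at density $p$.
\end{lemma}
\begin{proof}
All report distributions of one node have the same null sets, so we may take the protocol to be positive. Let $\lambda_u(S,S')\le\eps$ be the essential supremum of $|\ln(\ell_{u,S}/\ell_{u,S'})|$. If $G'$ can be reached from $G$ in $j$ steps between node neighbors, then
\begin{equation}\label{eq:additive}
\sum_u\lambda_u(N_u(G),N_u(G'))\le2j\eps.
\end{equation}
Indeed, the log-likelihood ratios of the reports are independent, and their sum lies in $[-j\eps,j\eps]$. So their essential suprema, which are nonnegative, add up to at most $j\eps$. Their essential infima, which are nonpositive, add up to at least $-j\eps$.

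Since $(e^\lambda-1)^2\le3\eps\lambda$ for $0\le\lambda\le\eps$, we have
\[
x_u\le3\eps\lambda_u(N_u,\emptyset),\qquad y_{v,u}\le3\eps\lambda_{v,u},\qquad\text{where }\lambda_{v,u}=\lambda_v(N_v\cup\{u\},N_v\setminus\{u\}).
\]

\emph{Whole neighborhoods.} We splice as in~\cite{RSWZ26a}. Draw one more weight $a_*$ from $\varphi$. Let $S$ contain each $v\in[n]$ independently with probability $pa_0a_*a_v$. For each $u$, the pair $(a_*,S\setminus\{u\})$ has the same distribution as $(a_u,N_u)$. Given all the weights, the event $u\notin S$ has probability at least $1/2$ and is independent of $S\setminus\{u\}$. Applying~\eqref{eq:additive} to $G_S$ and the empty graph gives
\[
\E\sum_u(s(a_u)^2+1)\lambda_u(N_u,\emptyset)\le2\,\E\Big[(s(a_*)^2+1)\sum_{u\notin S}\lambda_u(S,\emptyset)\Big]\le4\eps\,\E\big[(s(a_*)^2+1)|S|\big]\le16\eps pn.
\]
Therefore $\E\sum_u(s(a_u)^2+1)x_u=O(\eps^2pn)$.

\emph{Single edges.} Isolating $u$ and joining $u$ to all other nodes give two node neighbors. So $\sum_{v\ne u}\lambda_{v,u}\le2\eps$ by~\eqref{eq:additive}. In particular, $\sum_{v\in N_u}y_{v,u}\le6$, and thus $\E\sum_ux_u\sum_{v\in N_u}y_{v,u}=O(\eps^2pn)$. Finally, $y_{u,v}\le3$, and $\lambda_{v,u}$ does not depend on whether $uv\in G$. Hence
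\[
\E\sum_u\sum_{v\in N_u}y_{u,v}\,y_{v,u}\le9\eps p\,\E\sum_u\sum_{v\ne u}\lambda_{v,u}\le18\eps^2pn.
\]
Lemma~\ref{lem:moments} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonint}]
For Items 1 and 3, use the protocol from Lemma~\ref{lem:approx} with the original estimator, and output 0 if some report is $\bot$. This protocol is $(\alpha,0.39)$-accurate. Apply Theorem~\ref{thm:framework} with $B=O(1+\eps\sqrt n)$, which is $o(\sqrt{nD})$ and $o(n)$. For Item 2, Lemma~\ref{lem:pure} allows us to take $B=O(1+\eps\sqrt D)$.
\end{proof}

\section{Lower Bounds for Interactive Protocols}\label{sec:int}

We now remove the restriction on the number of rounds.

\begin{theorem}[Interactive lower bounds]\label{thm:int}
There is a constant $\eps_0>0$ such that the following holds for every interactive $(\eps,\delta)$-LNDP protocol with $\eps\in(0,\eps_0]$ and $\delta\le n^{-5}$.
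\begin{enumerate}
\item If it is $(\alpha,1/3)$-accurate for $\fe$ on $D$-bounded graphs, then
\[
\alpha=\Omega\Big(\frac{\min(nD,\,D\sqrt n/\eps)}{\log^2n}+\min(nD,\,n/\eps)\Big).
\]
\item If it is $(\alpha,1/3)$-accurate for $f_H$ on all graphs, where $H$ has $k$ nodes and at least one edge, then $\alpha=\Omega(\min(n^k,n^{k-1/2}/\eps)/\log^2n)$.
\end{enumerate}
\end{theorem}

\subsection{Likelihood Ratios as Martingales}

Call an interactive protocol \emph{$\eps$-gradual} if, after every history, both values of the next bit have positive probability, and changing the speaker's neighborhood changes these probabilities by a factor of at most $e^\eps$. Such a protocol is positive.

\begin{lemma}[Gradual protocols]\label{lem:gradual}
Let $\eps\in(0,1]$ and $\zeta>0$. An interactive $(\eps,\delta)$-LNDP protocol can be turned into an $\eps$-gradual $(\eps,\delta+4\zeta)$-LNDP protocol. On every graph, the output distribution changes by at most $\zeta$ in total variation distance.
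\end{lemma}
\begin{proof}
In place of each bit, the speaker sends many independent noisy copies, each correct with probability $1/2+\eps/8$. All parties continue with the majority of the copies. This protocol is $\eps$-gradual. With enough copies, all majorities are correct except with probability $\zeta$. So the new transcript is within distance $\zeta$ of the result of running the old protocol and then replacing each bit by noisy copies. The latter is a postprocessing of the old transcript.
\end{proof}

Fix a gradual protocol and run it on a graph $G$. Let $\cF_t$ be generated by $\omega$ and the first $t$ bits. Let $X_{u,t}(S)$ be the ratio in~\eqref{eq:ratios}, computed from these bits only. It is a positive martingale that starts at 1 and moves only when $u$ speaks. Since there is one speaker per step, a product of affine functions of such martingales, at most one for each node, is again a martingale.

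For a second graph $G'$, define
\[
Z_t=\prod_vX_{v,t}(N_v(G')),\qquad r_t=Z_t/Z_{t-1},\qquad V_t=\sum_{j\le t}\E[(r_j-1)^2\mid\cF_{j-1}].
\]
Here $Z_t$ is the likelihood ratio of $G'$ to $G$. Privacy controls this product. The next lemma extracts control of its factors.

\begin{lemma}[Consequences of indistinguishability]\label{lem:budget}
There is a constant $\eps_1\in(0,10^{-3}]$ such that the following holds for $\eps\le\eps_1$. Suppose the protocol is $\eps$-gradual and its transcripts on $G$ and $G'$ are $(\eps,\delta)$-indistinguishable. Let $\tau(G')$ be the first $t$ with $|\ln Z_t|>2\eps$, or $\infty$ if there is none. Let $\sigma\le\min(\tau(G'),T)$ be a stopping time. Then, in the run on $G$:
\begin{enumerate}
\item $\Pr[\tau(G')\le T]\le3\delta/\eps$.
\item $\E[V_\sigma^j]\le j!\,(20\eps^2)^j$ for all integers $j\ge1$.
\item $\E\prod_v\big|1+z_v(X_{v,\sigma}(N_v(G'))-1)\big|^4\le2$ for all complex $z_1,\dots,z_n$ of modulus at most 1.
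\end{enumerate}
\end{lemma}
\begin{proof}
\emph{Item 1.} Let $P$ and $P'$ be the distributions of the transcript on $G$ and $G'$. Let $A_+$ and $A_-$ be the events that $Z_t$ first leaves $[e^{-2\eps},e^{2\eps}]$ upward and downward, respectively. Then $e^{2\eps}P(A_+)\le P'(A_+)\le e^\eps P(A_+)+\delta$, so $P(A_+)\le\delta/\eps$. Similarly, $P(A_-)\le e^\eps P'(A_-)+\delta\le e^{-\eps}P(A_-)+\delta$, so $P(A_-)\le2\delta/\eps$.

\emph{Item 2.} Let $\Delta_t=(V_t-V_{t-1})\mathbf 1[t\le\sigma]$, which is $\cF_{t-1}$-measurable. The martingale $Z$ stopped at $\sigma$ stays in $[e^{-3\eps},e^{3\eps}]$. Its increment at step $t$ has conditional variance $Z_{t-1}^2\Delta_t\ge e^{-4\eps}\Delta_t$. Thus, for every $t$,
\[
\E\Big[\sum_{t'\ge t}\Delta_{t'}\ \Big|\ \cF_{t-1}\Big]\le e^{4\eps}\sinh^2(3\eps)\le20\eps^2.
\]
We finish as in Khas'minskii's lemma. Write $V_\sigma^j\le j!\sum_{t_1\le\dots\le t_j}\Delta_{t_1}\cdots\Delta_{t_j}$, and use the last inequality to sum out $t_j,t_{j-1},\dots,t_1$, in this order.

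\emph{Item 3.} Let $h_v(x)=1+2\operatorname{Re}(z_v)(x-1)+2(x-1)^2$. Then $h_v(1)=1$, and for real $x$,
\[
h_v(x)\ge|1+z_v(x-1)|^2,\qquad h_v(x)\ge\max\big(1/2,(x-1)^2\big).
\]
So $g_v=h_v^4$ is a polynomial of degree 8 with bounded coefficients, and $g_v(x)=\Omega(1+x^8)$. Hence there is an absolute constant $C$ such that $x^2|g_v''(y)|\le Cg_v(x)$ for all $x>0$ and $y\in[x/2,2x]$. Since $\E[r_t\mid\cF_{t-1}]=1$ and $r_t\in[1/2,2]$, Taylor's theorem gives
\[
\E[g_v(xr_t)\mid\cF_{t-1}]\le g_v(x)\big(1+C(V_t-V_{t-1})\big).
\]
Let $M_t=\prod_vg_v(X_{v,t}(N_v(G')))$. Only the speaker's factor changes at step $t$, so $M_te^{-CV_t}$ is a supermartingale that starts at 1. By the Cauchy--Schwarz inequality, $\E[M_\sigma^{1/2}]\le(\E[e^{CV_\sigma}])^{1/2}$. If $40C\eps_1^2\le1$, then Item 2 gives $\E[e^{CV_\sigma}]\le2$. The product in Item 3 is at most $M_\sigma^{1/2}$.
\end{proof}

To return from a stopped martingale to its final value, we use the following fact. If $M$ is a nonnegative martingale, $\tau$ is a stopping time, and $\sigma=\min(\tau,T)$, then
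\begin{equation}\label{eq:unstop}
\E|M_T-M_\sigma|\le2\,\E\big[M_\sigma\mathbf 1[\tau\le T]\big]\le2\big(\E[M_\sigma^2]\cdot\Pr[\tau\le T]\big)^{1/2}.
\end{equation}

\subsection{The Response of an Interactive Protocol}

\begin{lemma}[Response under interaction]\label{lem:intresponse}
Let $n^{-1/2}\le\eps\le\eps_1$. Every $\eps$-gradual $(\eps,2n^{-5})$-LNDP protocol has response $O(\eps\sqrt n\log^2n)$ at every density.
\end{lemma}

We fix such a protocol for this subsection. For node neighbors, the probability in Item 1 of Lemma~\ref{lem:budget} is at most $\gamma=6n^{-9/2}$. The first claim handles sums in which each term involves the messages of only one node.

\begin{claim}[One term per speaker]\label{claim:own}
Fix a graph $G$, sets $S_u\subseteq[n]\setminus\{u\}$, and complex numbers $c_u$ for $u\in[n]$. In the run on $G$,
\[
\E\Big|\sum_uc_u(X_u(S_u)-1)\Big|=O(\eps)\cdot\Big(\sum_u|c_u|^2\Big)^{1/2}.
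\]
\end{claim}
\begin{proof}
Let $G^u$ be $G$ with the neighborhood of $u$ changed to $S_u$. Let $\sigma_u=\min(\tau(G^u),T)$, and let $V^u$ be the process $V$ for $G^u$. Item 3 of Lemma~\ref{lem:budget}, with $z_u=1$ and all other $z_v=0$, gives $\E[X_{u,\sigma_u}(S_u)^4]\le2$. By the Cauchy--Schwarz inequality, Doob's maximal inequality, and Item 2,
\[
\E\big[(X_{u,\sigma_u}(S_u)-1)^2\big]\le\E\Big[\max_{t\le\sigma_u}X_{u,t}(S_u)^2\cdot V^u_{\sigma_u}\Big]=O(\eps^2).
\]
The stopped martingales of different nodes never move in the same step, so they are orthogonal. This proves the claim for the stopped sum. By~\eqref{eq:unstop}, removing the stopping adds $O(\sqrt\gamma)\sum_u|c_u|\le O(\sqrt{n\gamma})(\sum_u|c_u|^2)^{1/2}$, and $\sqrt{n\gamma}=O(\eps)$.
\end{proof}

Next we bring the remainder $R$ from Lemma~\ref{lem:decomposition} into this form. We use two random moves on the pair $(a,G)$. Each is made at a node $u$ with a rate $z\in[0,1/2]$, and treats different pairs $uv$ independently.
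\begin{itemize}
\item \emph{Thinning} deletes each edge at $u$ with probability $z$, and replaces $a_u$ by $(1-z)a_u$.
\item \emph{Resampling} deletes each edge at $u$ with probability $z$, and inserts each pair $uv\notin G$ with probability $zP_{uv}/(1-P_{uv})$. It does not change $a$.
\end{itemize}
In both moves, the pair $uv$ is flipped with probability $zq_v$, where $q_v$ is determined by $(a,G)$. We have $q_v\in[0,1]$ because $P_{uv}\le1/2$. The expected factor by which the move changes $\prod_{v\ne u}L_v(N_v)$ is the polynomial
\[
\Lambda_u(z)=\prod_{v\ne u}\Big(1+zq_v\big(X_v(N_v\triangle\{u\})-1\big)\Big),
\]
where $\triangle$ denotes symmetric difference. We write $\Lambda_u^{\mathrm{thin}}$ or $\Lambda_u^{\mathrm{res}}$ when the type of the move matters, and $\dot\Lambda_u$ for the derivative at $z=0$.

\begin{claim}[The remainder as a derivative]\label{claim:derivative}
For every $a$ and every transcript,
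\[
\E_G[RF_G]=\sum_u\E_G\Big[\xi_u\Big(\tfrac12\dot\Lambda_u^{\mathrm{res}}-\dot\Lambda_u^{\mathrm{thin}}\Big)F_G\Big].
\]
\end{claim}
\begin{proof}
Let
\[
W_u=\sum_{v\in N_u}\eta_{v,u},\qquad W_u^+=\sum_{v\notin N_u\cup\{u\}}\frac{P_{uv}}{1-P_{uv}}\big(X_v(N_v\cup\{u\})-1\big).
\]
Then $\dot\Lambda_u^{\mathrm{thin}}=-W_u$ and $\dot\Lambda_u^{\mathrm{res}}=W_u^+-W_u$. So the right side of the claim is $\frac12\sum_u\E_G[\xi_u(W_u+W_u^+)F_G]$. By the definition of $R$,
\[
R=\frac12\sum_u\Big(\xi_uW_u+\sum_{v\in N_u}(\xi_u-\eta_{u,v})\eta_{v,u}\Big).
\]
For $uv\in G$, we have
\[
(\xi_u-\eta_{u,v})\eta_{v,u}F_G=\big(L_u(N_u\setminus\{v\})-L_u(\emptyset)\big)\big(L_v(N_v)-L_v(N_v\setminus\{u\})\big)\prod_{w\ne u,v}L_w(N_w).
\]
This equals the value of $\xi_u\,(X_v(N_v\cup\{u\})-1)\,F$ at the graph $G\setminus\{uv\}$. The probability of $G$ is $P_{uv}/(1-P_{uv})$ times the probability of $G\setminus\{uv\}$. Hence $\E_G[\sum_{v\in N_u}(\xi_u-\eta_{u,v})\eta_{v,u}F_G]=\E_G[\xi_uW_u^+F_G]$.
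\end{proof}

Let $K=\lceil\log n\rceil$. The Markov brothers' inequality (see~\cite{Riv90}) states that every real polynomial $h$ of degree at most $K$ satisfies $|h'(0)|\le4K^2\max_{z\in[0,1/2]}|h(z)|$. On this finite-dimensional space, the unit ball of the norm dual to the maximum norm is the convex hull of the signed point evaluations. So there are finitely many points $z_j\in[0,1/2]$ and reals $\kappa_j$ such that
\begin{equation}\label{eq:quadrature}
\sum_j|\kappa_j|\le4K^2,\qquad\text{and}\qquad h'(0)=\sum_j\kappa_jh(z_j)\quad\text{whenever }\deg h\le K.
\end{equation}

\begin{claim}[Replacing the derivative by values]\label{claim:values}
Fix $a$, $G$, $u$, and one of the two moves. In the run on $G$,
\[
\E\Big|\xi_u\dot\Lambda_u-\sum_j\kappa_j\xi_u\Lambda_u(z_j)\Big|=O(K^2/n).
\]
\end{claim}
\begin{proof}
Let $G'$ be $G$ with $u$ isolated, and let $G''$ be $G$ with all pairs at $u$ flipped. Both are node neighbors of $G$. Let $\tau=\min(\tau(G'),\tau(G''))$ and $\sigma=\min(\tau,T)$. Then $\Pr[\tau\le T]\le2\gamma$. Let $\Psi(z)=\sum_m\Psi_mz^m$ be the polynomial $\xi_u\Lambda_u(z)$, with all likelihood ratios evaluated at time $\sigma$.

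\emph{The stopped polynomial.} Apply Item 3 of Lemma~\ref{lem:budget} to $G'$ and to $G''$. It shows that, at time $\sigma$, each of the following has fourth absolute moment at most 2: the ratio $X_u(\emptyset)$, each ratio $X_v(N_v\triangle\{u\})$, and $\Lambda_u(z)$ for each complex $z$ with $|z|\le1$. In particular, $\E|\Psi(z)|=O(1)$ on the unit circle. The coefficient $\Psi_m$ is the average of $\Psi(z)z^{-m}$ over this circle, so $\E|\Psi_m|=O(1)$ for all $m$. By~\eqref{eq:quadrature},
\[
\E\Big|\Psi'(0)-\sum_j\kappa_j\Psi(z_j)\Big|\le4K^2\sum_{m>K}2^{-m}\,\E|\Psi_m|=O(K^2/n).
\]

\emph{Removing the stopping.} Each $\xi_u\Lambda_u(z_j)$ is the difference of the nonnegative martingales $\Lambda_u(z_j)$ and $X_u(\emptyset)\Lambda_u(z_j)$. Likewise,
\[
\xi_u\dot\Lambda_u=\sum_{v\ne u}q_v\big(1-X_u(\emptyset)\big)\big(X_v(N_v\triangle\{u\})-1\big)
\]
is a combination of at most $4n$ nonnegative martingales, with coefficients in $[-1,1]$. By the fourth moment bounds, all these martingales have second moment at most 2 at time $\sigma$. By~\eqref{eq:unstop}, passing from time $\sigma$ to time $T$ adds $O((n+K^2)\sqrt\gamma)=O(1/n)$.
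\end{proof}

\begin{claim}[Moving the perturbation to one speaker]\label{claim:swap}
For either move, every $z\in[0,1/2]$, and every phase $\theta$,
\[
\Big\|\sum_u\E_{a,G}\big[e^{\ii\theta(a)}\xi_u\Lambda_u(z)F_G\big]\Big\|_1=O(\eps\sqrt n).
\]
\end{claim}
\begin{proof}
Fix $u$, and let $(a',G')$ be the result of the move at $u$ on $(a,G)$. By the definition of $\Lambda_u$, the term for $u$ is
\begin{equation}\label{eq:swap}
\E_{a,G,G'}\Big[e^{\ii\theta(a)}\big(L_u(N_u(G))-L_u(\emptyset)\big)\prod_{v\ne u}L_v(N_v(G'))\Big]
=\E_{a,G,G'}\Big[e^{\ii\theta(a)}\big(X'_u(N_u(G))-X'_u(\emptyset)\big)F_{G'}\Big],
\end{equation}
where $X'_u$ is the ratio in~\eqref{eq:ratios} for the graph $G'$.

The pair $(a',G')$ has a density $w_u\le2$ with respect to the distribution in Definition~\ref{def:graph}. Indeed, resampling preserves that distribution. After thinning, $G'$ has the correct distribution given $a'$, and $a'_u$ has density $\varphi(x/(1-z))/(1-z)$ on $[0,1-z]$. This is at most $2\varphi(x)$, because $\varphi$ is decreasing.

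We can therefore evaluate~\eqref{eq:swap} in the reverse order. First draw $(a',G')$ as in Definition~\ref{def:graph}, and weight it by $w_u$. Then draw a pair $(a^{(u)},S_u)$ from the conditional distribution of $(a,N_u(G))$ given $(a',G')$. (If $w_u=0$, choose the pair arbitrarily.) The first draw does not depend on $u$, so we use the same $(a',G')$ for all nodes. With $c_u=w_ue^{\ii\theta(a^{(u)})}$, the norm in the claim is at most
\[
\E\Big|\sum_uc_u\big(X'_u(S_u)-X'_u(\emptyset)\big)\Big|,
\]
where the transcript comes from a run on $G'$ that is made after all these draws. Condition on the draws. Since $|c_u|\le2$, two applications of Claim~\ref{claim:own} give the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:intresponse}]
We bound the two terms in Lemma~\ref{lem:decomposition}. Conditioning on $(a,G)$ and using Claim~\ref{claim:own} with all $S_u=\emptyset$, we get
\[
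\E\Big|\sum_ub_u\xi_u\Big|=O(\eps)\cdot\E\Big[\Big(\sum_u|b_u|^2\Big)^{1/2}\Big]=O(\eps\sqrt n).
\]
For the remainder, by Claim~\ref{claim:derivative} it suffices to bound $\|\sum_u\E_{a,G}[e^{\ii\theta}\xi_u\dot\Lambda_uF_G]\|_1$ for each move. Replace every $\dot\Lambda_u$ by $\sum_j\kappa_j\Lambda_u(z_j)$. By Claim~\ref{claim:values} and~\eqref{eq:triangle}, this changes the norm by $O(K^2)$. By Claim~\ref{claim:swap} and~\eqref{eq:quadrature}, the resulting norm is $O(K^2\eps\sqrt n)$. The lemma follows, since $\eps\sqrt n\ge1$.
\end{proof}

\subsection{Sparse Graphs and the Proof of the Interactive Bound}

For the $n/\eps$ term, we follow the splicing argument of~\cite{RSWZ26a}. Lemma~\ref{lem:budget} makes it independent of the number of rounds.

\begin{lemma}[Splicing with any number of rounds]\label{lem:sparse}
Let $d$ be an integer with $1\le d\le\min(\eps_1/\eps,n/4)$. For every $\eps$-gradual $(\eps,2n^{-5})$-LNDP protocol, there is a $d$-bounded graph $G$ with at least $nd/4$ edges such that the transcripts on $G$ and on the empty graph are within total variation distance $0.1$.
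\end{lemma}
\begin{proof}
All transcripts in this proof come from a run on the empty graph. Let $U_v(S)$ be the sum, over the steps in which $v$ speaks, of the $\chi^2$-divergence of the next bit under neighborhood $S$ from the next bit under neighborhood $\emptyset$. Then the process $V$ for a graph $G$ ends at $V_T(G)=\sum_vU_v(N_v(G))$.

Let $|S|=d$. By group privacy, the transcripts on $G_S$ and on the empty graph are $(\eps_1,O(n^{-4}))$-indistinguishable. Items 1 and 2 of Lemma~\ref{lem:budget}, with $\eps_1$ in place of $\eps$, give
\[
\E\sum_{v\notin S}\min(U_v(S),1)\le20\eps_1^2+n\cdot O(n^{-4}).
\]
Now let $G$ consist of $\lfloor n/(d+1)\rfloor$ disjoint cliques of size $d+1$, placed uniformly at random. It has at least $nd/4$ edges. Either a node $v$ is isolated, and then $U_v(N_v)=0$, or its neighborhood is a uniformly random $d$-subset of $[n]\setminus\{v\}$. A uniformly random $d$-subset $S$ of $[n]$ avoids $v$ with probability at least $1/2$. Therefore
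\[
\E\min(V_T(G),1)\le\sum_v\E\min(U_v(N_v),1)\le2\,\E\sum_{v\notin S}\min(U_v(S),1)\le5\cdot10^{-5}.
\]
Fix $G$ for which this bound holds. By Markov's inequality, $\Pr[V_T>10^{-3}]\le0.05$. Let $\sigma$ be the last $t\le T$ with $V_t\le10^{-3}$. It is a stopping time, because $V_{t+1}$ is $\cF_t$-measurable. The process $Z_t^2e^{-V_t}$ is a supermartingale, so $\E[Z_\sigma^2]\le e^{0.001}$. The total variation distance is
\[
\E\max(1-Z_T,0)\le\Pr[\sigma<T]+\E|1-Z_\sigma|\le0.05+\sqrt{e^{0.001}-1}\le0.1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
Let $\eps_0=\eps_1$. By Lemma~\ref{lem:gradual} with $\zeta=n^{-5}/4$, we may assume that the protocol is $\eps$-gradual, $(\eps,2n^{-5})$-LNDP, and $(\alpha,0.34)$-accurate.

\emph{The second term of Item 1.} Let $d=\lfloor\min(D,\eps_1/\eps,n/4)\rfloor\ge1$. Suppose $\alpha<nd/8$. Then the event $|\hat f|\le\alpha$ has probability at least $0.66$ on the empty graph, and at most $0.34$ on the graph from Lemma~\ref{lem:sparse}. This contradicts that lemma. Hence $\alpha=\Omega(\min(nD,n/\eps))$.

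\emph{The first term of Item 1, and Item 2.} If $D<\sqrt n$, the first term of Item 1 is at most the second, so assume $D\ge\sqrt n$. Lemma~\ref{lem:intresponse}, with $\max(\eps,n^{-1/2})$ in place of $\eps$, bounds the response by $B=O((1+\eps\sqrt n)\log^2n)$. This is $o(\sqrt{nD})$ and $o(n)$, so Theorem~\ref{thm:framework} gives both bounds.
\end{proof}

\section{Matching Algorithms}\label{sec:upper}

Two elementary protocols match our lower bounds for edge counting. The first slightly sharpens the bound of~\cite{RSWZ26a} by removing $\delta$ from the $D\sqrt n$ term.

\begin{theorem}[Upper bounds for edge counting]\label{thm:upper}
For all $\eps\in(0,1]$ and $\delta\in[0,1/3]$, there is a noninteractive $(\eps,\delta)$-LNDP protocol that is $(\alpha,1/3)$-accurate for $\fe$ on $D$-bounded graphs, where
\begin{enumerate}
\item if $\delta>0$, then $\alpha=O\big(\min\big(nD,(D\sqrt n+n\sqrt{\ln(1/\delta)})/\eps\big)\big)$;
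\item if $\delta=0$, then $\alpha=O(\min(nD,n\sqrt D/\eps))$.
\end{enumerate}
\end{theorem}
\begin{proof}
The constant output 0 has error at most $nD$. For the other bounds, let $m_u=\min(|N_u|,D)$. Changing the edges at $u$ changes $m_u$ by at most $D$ and every other $m_v$ by at most 1. Recall that adding independent Laplace noise $\Lap(b)$ to each coordinate makes two vectors at $L_1$ distance $c$ into $(c/b,0)$-indistinguishable ones~\cite{DMNS06}.

\textbf{Case $\delta>0$.} Every node reports $m_u+\Lap(b)$, where $b=(2D+8\sqrt{n\ln(1/\delta)})/\eps$. The output is half the sum of the reports.

\emph{Privacy.} The report of the changed node costs $D/b\le\eps/2$. By advanced composition~\cite{DRV10}, the other reports together are $(\eps',\delta)$-indistinguishable, where $\eps'=\sqrt{2n\ln(1/\delta)}/b+n(e^{1/b}-1)/b\le\eps/2$.

\emph{Accuracy.} On $D$-bounded graphs, the output is unbiased and has variance $nb^2/2$. Apply Chebyshev's inequality.

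\textbf{Case $\delta=0$.} The public randomness selects a uniformly random set of $D$ nodes. Each of them reports $m_u+\Lap(2D/\eps)$. The output is $n/(2D)$ times the sum of the reports.

\emph{Privacy.} For every selected set, the vector of reported values has $L_1$-sensitivity at most $2D$.

\emph{Accuracy.} On $D$-bounded graphs, the output is unbiased. Its variance is at most $(n/(2D))^2\cdot D(D^2+8D^2/\eps^2)=O(n^2D/\eps^2)$. Apply Chebyshev's inequality.
\end{proof}

\begin{thebibliography}{RSWZ26b}\small

\bibitem[BBDS13]{BBDS13} J. Blocki, A. Blum, A. Datta, and O. Sheffet. Differentially private data analysis of social networks via restricted sensitivity. In \emph{ITCS}, 2013.

\bibitem[BC\"O20]{BCO20} L. P. Barnes, W.-N. Chen, and A. \"Ozg\"ur. Fisher information under local differential privacy. \emph{IEEE Journal on Selected Areas in Information Theory}, 2020.

\bibitem[BNO08]{BNO08} A. Beimel, K. Nissim, and E. Omri. Distributed private data analysis: Simultaneously solving how and what. In \emph{CRYPTO}, 2008.

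\bibitem[BNS19]{BNS19} M. Bun, J. Nelson, and U. Stemmer. Heavy hitters and the structure of local privacy. \emph{ACM Transactions on Algorithms}, 2019.

\bibitem[CL02]{CL02} F. Chung and L. Lu. Connected components in random graphs with given expected degree sequences. \emph{Annals of Combinatorics}, 2002.

\bibitem[CP26]{CP26} X. Chen and P. Peng. The power of interaction in locally edge-private subgraph counting. arXiv:2611.05038, 2026.

\bibitem[CSS12]{CSS12} T.-H. H. Chan, E. Shi, and D. Song. Optimal lower bound for differentially private multi-party aggregation. In \emph{ESA}, 2012.

\bibitem[CSU+19]{CSUZZ19} A. Cheu, A. Smith, J. Ullman, D. Zeber, and M. Zhilyaev. Distributed differential privacy via shuffling. In \emph{EUROCRYPT}, 2019.

\bibitem[CZ13]{CZ13} S. Chen and S. Zhou. Recursive mechanism: Towards node differential privacy and unrestricted joins. In \emph{SIGMOD}, 2013.

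\bibitem[DJW13]{DJW13} J. Duchi, M. Jordan, and M. Wainwright. Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.

\bibitem[DMNS06]{DMNS06} C. Dwork, F. McSherry, K. Nissim, and A. Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[DR19]{DR19} J. Duchi and R. Rogers. Lower bounds for locally private estimation via communication complexity. In \emph{COLT}, 2019.

\bibitem[DRV10]{DRV10} C. Dwork, G. Rothblum, and S. Vadhan. Boosting and differential privacy. In \emph{FOCS}, 2010.

\bibitem[ELRS23]{ELRS23} T. Eden, Q. C. Liu, S. Raskhodnikova, and A. Smith. Triangle counting with local edge differential privacy. In \emph{ICALP}, 2023. arXiv:2305.02263.

\bibitem[GL95]{GL95} R. Gill and B. Levit. Applications of the van Trees inequality: A Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1995.

\bibitem[JMNR19]{JMNR19} M. Joseph, J. Mao, S. Neel, and A. Roth. The role of interactivity in local differential privacy. In \emph{FOCS}, 2019.

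\bibitem[KLN+11]{KLNRS11} S. Kasiviswanathan, H. Lee, K. Nissim, S. Raskhodnikova, and A. Smith. What can we learn privately? \emph{SIAM Journal on Computing}, 2011.

\bibitem[KNRS13]{KNRS13} S. Kasiviswanathan, K. Nissim, S. Raskhodnikova, and A. Smith. Analyzing graphs with node differential privacy. In \emph{TCC}, 2013.

\bibitem[NRS07]{NRS07} K. Nissim, S. Raskhodnikova, and A. Smith. Smooth sensitivity and sampling in private data analysis. In \emph{STOC}, 2007.

\bibitem[Riv90]{Riv90} T. J. Rivlin. \emph{Chebyshev Polynomials}. Wiley, second edition, 1990.

\bibitem[RS24]{RS24} S. Raskhodnikova and T. A. Steiner. Fully dynamic graph algorithms with edge differential privacy. arXiv:2409.17623, 2024.

\bibitem[RSWZ26a]{RSWZ26a} S. Raskhodnikova, A. Smith, C. Wagaman, and A. Zavyalov. Local node differential privacy. In \emph{FOCS}, 2026. arXiv:2602.15802.

\bibitem[RSWZ26b]{RSWZ26b} S. Raskhodnikova, A. Smith, C. Wagaman, and A. Zavyalov. Subgraph counting with local node differential privacy. arXiv:2610.22278, 2026. To appear in \emph{SODA} 2027.

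\end{thebibliography}
\end{document}
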